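# Replica Wormholes beyond Factorisation: a Trace Formula for the JT Gravity Action

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study replica wormholes in JT gravity coupled to a bath, at finite replica number $n$ and with any number $N$ of quantum extremal surfaces (QES). For $N>1$, the relation between the gravitational action and the dilaton at the QES has been known only up to an undetermined backreaction term. We determine this term exactly, for all integer $n$, all QES positions and any boundary map. The action obeys a trace formula in which elliptic monodromies give the area terms, while hyperbolic monodromies give a positive sum of integrals of the dilaton around closed geodesics. We prove explicit bounds on the departure from factorisation that are uniform in $n$ and in the boundary map. For two QES we express the backreaction through the classical vacuum block, and we evaluate it in closed form on the double trumpet. The QES extremise the resulting generalised Rényi entropy but, beyond the factorisation limit, need not extremise the generalised modular entropy.

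## 1 Introduction

The island formula follows from replica wormholes in the limit $n\to1$ [1, 2], where the branch points do not disturb the geometry. Rényi entropies require finite $n$. Each branch point is then a conical defect of finite strength, and it alters the metric and dilaton seen by all the others.

With one quantum extremal surface (QES), the finite-$n$ problem in JT gravity was formulated in [2] and solved numerically in [3]. Hollowood, Kumar and Piper [4] considered $N$ QES at positions $a_j$ and wrote the off-shell gravitational action as

$$
I^{(n)}_{\rm JT}=I_0+\frac{n^2-1}{8G_N}\Big(\sum_{j=1}^N\phi(a_j)+\Phi_n\Big).\tag{1.1}
$$

Here $\phi$ is the dilaton and $I_0$ is independent of the $a_j$. For $N=1$ they showed that $\Phi_n=0$, and deduced that the QES extremises a generalisation of Dong's modular entropy [5]. For $N>1$ they left both $\phi(a_j)$ and $\Phi_n$ undetermined, even for $n=N=2$. They argued that the unknown pieces are small when the QES are far apart, which is the factorisation limit.

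Later work has not removed this restriction. Extremisation of the modular entropy was proposed as a general finite-$n$ island rule in [6], on the basis of calculations with one QES. The capacity of entanglement was computed within the factorised approximation in [7], where the inter-QES terms are only estimated. An interaction between two QES was found in the RST model, at first order in $n-1$ [8].

Two questions therefore remain. What is $\Phi_n$, and which entropy do the QES extremise when it cannot be neglected? Our main result answers the first. For every integer $n\ge2$, every $N$, all QES positions and every smooth boundary map,

$$
\boxed{\;\Phi_n=\frac{3n}{2(n^2-1)}\sum_{\gamma}\frac{1}{\sinh^2(\ell_\gamma/2)}\oint_{\gamma_0}\phi\,dl\;}\tag{1.2}
$$

The sum runs over the oriented closed geodesics $\gamma$ of the replica geometry modulo $\mathbb Z_n$, including multiple windings. The length of $\gamma$ is $\ell_\gamma$, and $\gamma_0$ is the primitive geodesic that it winds. The dilaton itself is given by an explicit convergent series, eq. (3.2). We also obtain the following.

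1. For $N>1$, $\Phi_n$ is strictly positive. Both $\Phi_n$ and the corrections to $\phi(a_j)$ obey explicit bounds that decay exponentially with the separation of the QES, at the optimal rate.
2. For two QES, all corrections are fixed by one function of the cross-ratio. For $n=2$ we find it in terms of complete elliptic integrals.
3. The QES condition is exactly the extremisation of a generalised Rényi entropy that includes $\Phi_n$. We compute the gradient of the generalised modular entropy at such a point and give an example where it is nonzero.

The tools are classical. We use the Poisson representation on a hyperbolic quotient [9], the image sums of Burnside and Myrberg [10], and Selberg's decomposition into conjugacy classes [11]. Group sums for Schwarzian derivatives appear in work on determinants [12], and closed geodesics enter JT gravity through one-loop determinants [13]. To our knowledge, the expression of the *classical* JT action through dilaton periods is new. Our analysis is Euclidean and holds off shell. It applies to any real replica-symmetric saddle, but we do not solve the welding problem that selects the boundary map.

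Section 2 fixes conventions. Section 3 constructs the dilaton and section 4 derives (1.2). Section 5 proves the bounds, section 6 treats the QES condition, and section 7 works out the case of two QES. Section 8 lists what remains open. Two appendices supply the analytic details.

## 2 Replica geometry and the JT action

### 2.1 The base and its uniformisation

The quotient of the replica wormhole by $\mathbb Z_n$ is the *base*. It is the disc $|w|<1$ with the complete metric $e^{2\rho}|dw|^2$ that has $R=-2$ and cone angle $2\pi/n$ at the distinct points $a_1,\dots,a_N$. Until section 6, $n\geq2$ is an integer.

By uniformisation, the base is $\mathbb D/\Gamma$. Here $\mathbb D$ is the disc with metric $4|dW|^2/(1-|W|^2)^2$, and $\Gamma\subset{\rm PSU}(1,1)$ is the free product of $N$ copies of $\mathbb Z_n$, generated by the monodromies of $W(w)$. We use three standard facts about such groups.

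- The elliptic conjugacy classes are the rotations by $2\pi k/n$, $1\le k\le n-1$, about a point above one of the $a_j$. The centraliser is the $\mathbb Z_n$ fixing that point.
- All other nontrivial classes are hyperbolic. These are what we mean by oriented closed geodesics. Each has the form $\gamma=\gamma_0^k$ with $\gamma_0$ primitive and $k\geq 1$, and its centraliser is generated by $\gamma_0$.
- $\Gamma$ acts freely and discontinuously on $\Omega$, the complement of its limit set in the circle $|W|=1$. The map $w(W)$ extends analytically across $\Omega$ and identifies $\Omega/\Gamma$ with $|w|=1$.

The Liouville stress tensor is the rational function [4, 14]

$$
\mathcal T(w)=\tfrac12\{W,w\}=\sum_j\Big[\frac{\varepsilon}{(w-a_j)^2}+\frac{\varepsilon}{(w-1/\bar a_j)^2}+\frac{c_j^+}{w-a_j}+\frac{c_j^-}{w-1/\bar a_j}\Big],\qquad \varepsilon=\frac{n^2-1}{4n^2},\tag{2.1}
$$

where $\mathcal T\,dw^2$ is regular at infinity. We write $U(\theta)=w^2\mathcal T(w)$ for $w=e^{i\theta}$. This is real.

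### 2.2 The action and the dilaton

The bath is attached by a smooth boundary map $w=e^{i\theta(\tau)}$, with $\tau\sim\tau+\beta$. We regard $v=\dot\theta>0$ as a function of $\theta$. Let $\xi(\tau)\in\Omega$ be a lift of the boundary map. In one period it sweeps out a fundamental arc $F$ for $\Gamma$.

The action is the topological term plus the Schwarzian of $\xi$ on the $n$ replicas. Since $\{\xi,\tau\}=\{w,\tau\}-2Uv^2$,

$$
I^{(n)}_{\rm JT}=I_0+\frac{n\phi_r}{8\pi G_N}\int_0^\beta d\tau\,\big(\{w,\tau\}-\{\xi,\tau\}\big)=I_0+\frac{n\phi_r}{4\pi G_N}\int_0^{2\pi}Uv\,d\theta ,\tag{2.2}
$$

where

$$
I_0=-\big(n-N(n-1)\big)S_0-\frac{n\phi_r}{8\pi G_N}\int_0^\beta d\tau\,\{w,\tau\}.
$$

We absorb the trace anomaly into $S_0$. The trace of Einstein's equations and the boundary condition then read

$$
(\Delta-2)\phi=0,\qquad \phi\ \text{bounded near each }a_j,\qquad (1-|w|)\,\phi\to\phi_r\,v(\theta)\ \text{ as }|w|\to1 .\tag{2.3}
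$$

We will see that (2.3) has exactly one solution. It therefore defines the dilaton off shell, and it agrees with the physical dilaton at any saddle. Comparing (1.1) with (2.2), $\Phi_n$ is defined by

$$
\sum_j\phi(a_j)+\Phi_n=\frac{\phi_r}{2\pi n\varepsilon}\int_0^{2\pi}Uv\,d\theta .\tag{2.4}
$$

It is useful to introduce

$$
P_j(\theta)=\frac{1-|a_j|^2}{|e^{i\theta}-a_j|^2},\qquad \phi_{jk}=\frac{\phi_r}{2\pi n}\int_0^{2\pi}P_jP_k\,v\,d\theta .\tag{2.5}
$$

If $a_j$ were the only QES, we would have $U=\varepsilon P_j^2$ and $\phi(a_j)=\phi_{jj}$ [4]. Thus $\phi_{jj}$ is the factorised value of the dilaton.

## 3 The dilaton from a sum over images

Lift the boundary velocity to a function $V=|\dot\xi|$ on all of $\Omega$, so that $V(\gamma\xi)=|\gamma'(\xi)|V(\xi)$. Appendix A shows that $\sum_\gamma\sup_F|\gamma'|$ converges. Hence $V$ extends continuously to the whole circle, with value zero on the limit set. Define

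$$
\phi(W)=\frac{\phi_r}{2\pi}\int_{|\xi|=1}P(W,\xi)^2\,V(\xi)\,|d\xi|,\qquad P(W,\xi)=\frac{1-|W|^2}{|\xi-W|^2}.\tag{3.1}
$$

We check that this solves (2.3).

- It satisfies the differential equation, because $\Delta P^2=2P^2$.
- It is $\Gamma$-invariant, because $P\,|d\xi|$ and $V/|d\xi|$ are both invariant. It therefore descends to the base and is bounded at the $a_j$.
- The kernel $P^2/2\pi$ has total mass $(1+|W|^2)/(1-|W|^2)$ and concentrates at a point as $|W|\to1$. Hence $(1-|W|)\phi\to\phi_rV$, which is the boundary condition written in the cover.

The solution is strictly positive. It is also unique. The difference $\psi$ of two solutions lifts to a smooth function on $\mathbb D$, and for any $\delta>0$ it obeys $|\psi|\le\delta\phi$ near $|w|=1$. The maximum principle extends this inequality to the interior, so $\psi=0$.

Splitting $\Omega$ into the arcs $\gamma F$ gives the dilaton in terms of the boundary map:

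$$
\phi(W)=\frac{\phi_r}{2\pi}\sum_{\gamma\in\Gamma}\int_0^\beta d\tau\;P\big(W,\gamma\xi(\tau)\big)^2\,\big|\partial_\tau\gamma\xi(\tau)\big|^2 .\tag{3.2}
$$

For $N=1$ this is the formula of [4, 15]. For $N>1$ the additional images are the contributions, left open in [4], from the regions removed by the uniformisation circles.

To evaluate $\phi$ at a QES, place $W=0$ above $a_j$ and collect the images into cosets of the rotation group $\mathbb Z_n$. Then

$$
\phi(a_j)=\frac{\phi_r}{2\pi n}\int_0^{2\pi}Q_j\,v\,d\theta,\qquad Q_j=\sum_{\gamma\in\mathbb Z_n\backslash\Gamma}p_\gamma^2,\qquad p_\gamma=\big|\partial_\theta(\gamma\xi)^n\big| .\tag{3.3}
$$

## 4 The action as a trace formula

### 4.1 The Schwarzian as a group sum

The Dirichlet Green's function of the Laplacian depends only on the conformal structure, so it is insensitive to the cone points. Computing it on the base and by images in the cover gives two identities, derived in appendix A. The first is

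$$
P_j=\sum_{\gamma\in\mathbb Z_n\backslash\Gamma}p_\gamma .\tag{4.1}
$$

The second holds for distinct boundary times $\tau_1$ and $\tau_2$:

$$
\frac{|\dot w_1||\dot w_2|}{|w_1-w_2|^2}=\sum_{\gamma\in\Gamma}\frac{|\dot\xi_1||\dot\xi_2|\,|\gamma'(\xi_2)|}{|\xi_1-\gamma\xi_2|^2}.\tag{4.2}
$$

As $\tau_2\to\tau_1$, the left side of (4.2) equals $\tau_{12}^{-2}+\frac16\{w,\tau\}+o(1)$. The $\gamma=1$ term has the same expansion with $w$ replaced by $\xi$. The remaining terms converge uniformly, so

$$
\{w,\tau\}-\{\xi,\tau\}=6\,|\dot\xi|^2\sum_{\gamma\ne1}h_\gamma(\xi),\qquad h_\gamma(\xi)=\frac{|\gamma'(\xi)|}{|\xi-\gamma\xi|^2}.\tag{4.3}
$$

We insert this in (2.2) and use $|\dot\xi|^2d\tau=V|d\xi|$. Every term is positive, so the sum may be rearranged freely.

Under conjugation, $h_{g^{-1}\gamma g}(\xi)=|g'(\xi)|^2h_\gamma(g\xi)$, and $V|d\xi|$ transforms with the same factor $|g'|^2$. The integral of $h_{g^{-1}\gamma g}$ over $F$ therefore equals that of $h_\gamma$ over $gF$. Summing over a conjugacy class unfolds $F$ into a fundamental domain for the centraliser $Z_\gamma$:

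$$
I^{(n)}_{\rm JT}-I_0=\frac{3n\phi_r}{4\pi G_N}\sum_{[\gamma]\neq1}H_\gamma,\qquad H_\gamma=\int_{Z_\gamma\backslash\Omega}h_\gamma V\,|d\xi| .\tag{4.4}
$$

### 4.2 Elliptic classes

Take $\gamma$ to be the rotation by $2\pi k/n$ about $W=0$, above $a_j$. Then $h_\gamma=1/(4\sin^2(\pi k/n))$ is constant and $Z_\gamma=\mathbb Z_n$. The remaining integral is (3.1) at $W=0$, so

$$
H_\gamma=\frac{\pi\,\phi(a_j)}{2n\phi_r\sin^2(\pi k/n)}.\tag{4.5}
$$

Since $\sum_{k=1}^{n-1}\sin^{-2}(\pi k/n)=(n^2-1)/3$, the elliptic classes contribute $\frac{n^2-1}{8G_N}\sum_j\phi(a_j)$ to the action. These are exactly the area terms in (1.1), evaluated with the fully backreacted dilaton.

### 4.3 Hyperbolic classes

Map the cover to the upper half plane, with boundary coordinate $y$, so that $\gamma$ acts as $y\to e^{\ell_\gamma}y$. Let $\ell_0$ be the length of $\gamma_0$. Then $h_\gamma=1/(4y^2\sinh^2(\ell_\gamma/2))$, and

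$$
H_\gamma=\frac1{4\sinh^2(\ell_\gamma/2)}\int_{1<|y|<e^{\ell_0}}\frac{V(y)\,dy}{y^2}.\tag{4.6}
$$

The geodesic lifts to the imaginary axis. At the point $it$ the Poisson kernel is $2t/(y^2+t^2)$, so (3.1) gives

$$
\oint_{\gamma_0}\phi\,dl=\frac{\phi_r}{2\pi}\int_1^{e^{\ell_0}}\frac{dt}{t}\int_{-\infty}^\infty dy\,\frac{4t^2\,V(y)}{(y^2+t^2)^2}.\tag{4.7}
$$

Because $V(e^{\ell_0}y)=e^{\ell_0}V(y)$, the measure in (4.7) is invariant under rescaling $t$ and $y$ together by $e^{\ell_0}$. We may therefore restrict $y$ to one period and let $t$ run over $(0,\infty)$. The $t$ integral gives $2/y^2$, and so

$$
H_\gamma=\frac{\pi}{4\phi_r\sinh^2(\ell_\gamma/2)}\oint_{\gamma_0}\phi\,dl .\tag{4.8}
$$

Combining (4.4), (4.5) and (4.8), we arrive at

$$
I^{(n)}_{\rm JT}=I_0+\frac{n^2-1}{8G_N}\sum_j\phi(a_j)+\frac{3n}{16G_N}\sum_{\gamma}\frac{\oint_{\gamma_0}\phi\,dl}{\sinh^2(\ell_\gamma/2)} .\tag{4.9}
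$$

This proves (1.2). The sum converges because its terms are positive and (2.2) is finite. For $N=1$ there are no closed geodesics, which explains why $\Phi_n$ vanishes in that case. For $N>1$ hyperbolic elements exist and $\phi>0$, so $\Phi_n>0$.

## 5 Bounds on the departure from factorisation

Let $D_{jk}$ be the distance between $a_j$ and $a_k$ in the Poincaré metric of the $w$ disc. It is related to the cross-ratio by

$$
x_{jk}=\frac{(1-|a_j|^2)(1-|a_k|^2)}{|1-a_j\bar a_k|^2}=\frac1{\cosh^2(D_{jk}/2)}.
$$

We will show that, for $N>1$ and every boundary map,

$$
0\le\phi_{jj}-\phi(a_j)\le3\sum_{k\ne j}e^{-D_{jk}}\phi_{jk},\qquad\quad 0<\Phi_n\le\sum_j\big(\phi_{jj}-\phi(a_j)\big).\tag{5.1}
$$

Since $2\phi_{jk}\le\phi_{jj}+\phi_{kk}$, the fractional error in the factorised action is at most $3\max_j\sum_{k\ne j}e^{-D_{jk}}$.

### 5.1 The dilaton at a QES

Equations (3.3) and (4.1) give $Q_j\le P_j^2$, and hence $\phi(a_j)\le\phi_{jj}$.

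For the opposite bound, use a Möbius transformation to set $a_j=0$, so that $P_j=1$. Write $a_k=r_ke_k$ with $|e_k|=1$, and slit the disc radially from each $a_k$ to $e_k$. The slit disc is simply connected and contains only one cone point. On it, the branch $Z=W^n$ with $Z(0)=0$ is single-valued, with one simple zero. The function

$$
h(w)=-\log|Z|+\log|w|+\sum_{k\ne j}m_k\frac{1-|w|^2}{|e_k-w|^2},\qquad m_k=\frac{1-r_k}{1+r_k}\log\frac1{r_k},\tag{5.2}
$$

is therefore harmonic there.

On the unit circle, away from the $e_k$, $h$ vanishes. At any other boundary point its lower limit is non-negative. This follows from $|Z|\le1$ together with $\log r+m_k\frac{1+r}{1-r}\ge0$ for $r_k\le r<1$. Thus $h\ge0$, and its inward normal derivative on the circle is non-negative:

$$
|\partial_\theta Z|\ge1-\sum_{k\ne j}\frac{2m_k}{|w-e_k|^2}.
$$

The left side is one of the $p_\gamma$, so $Q_j\ge|\partial_\theta Z|^2$. Using also $Q_j\geq0$, we find

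$$
1-Q_j\le\sum_{k\ne j}\min\Big(1,\frac{4m_k}{|w-e_k|^2}\Big)\le\sum_{k\ne j}\frac{(1-r_k)^2+4r_km_k}{|w-a_k|^2}\le3\sum_{k\ne j}\frac{1-r_k}{1+r_k}P_k .\tag{5.3}
$$

The second step uses $|w-a_k|^2=(1-r_k)^2+r_k|w-e_k|^2$. The third uses $2r\log(1/r)\le1-r^2$.

Now $(1-r_k)/(1+r_k)=e^{-D_{jk}}$, and both $Q_j$ and $P_jP_k$ transform as quadratic differentials. In any frame, (5.3) therefore reads

$$
P_j^2-Q_j\le3\sum_{k\neq j}e^{-D_{jk}}P_jP_k .
$$

Integrating against $v$ completes the proof of the first pair of inequalities in (5.1).

### 5.2 The action

Here we use a comparison argument of a kind familiar for the Poincaré metric [16]. Write $\rho=\rho_0+u$, where $\rho_0$ is the conformal factor with no cones. Away from the $a_j$, $u$ obeys $\Delta_0u=e^{2u}-1$. Let $u_j\ge0$ be the solution with the single cone $a_j$.

The difference $u-\sum_ju_j$ is continuous at the cones and vanishes on the boundary. Wherever it is positive it is subharmonic, because there

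$$
e^{2u}-1>e^{2\sum_j u_j}-1\ge\sum_j(e^{2u_j}-1).
$$

The cone points are removable singularities, so the maximum principle gives $u\le\sum_ju_j$.

With $w=e^{-\sigma+i\theta}$, the metric near the boundary is $\big(\sigma^{-2}-\frac23\{\xi,\theta\}+O(\sigma^2)\big)(d\sigma^2+d\theta^2)$. Since $\{\xi,\theta\}=\frac12-2U$,

$$
u=\tfrac23\,U(\theta)\,\sigma^2+O(\sigma^4).\tag{5.4}
$$

It follows that $U\le\varepsilon\sum_jP_j^2$. Substituting this in (2.4) gives the upper bound on $\Phi_n$ in (5.1). In particular, the interaction between the QES never raises the gravitational action above its factorised value.

## 6 The QES condition and the modular entropy

We now allow each cone to have its own real order $n_j\geq1$, and set $\alpha_j=1-1/n_j$ and $\varepsilon_j=(1-n_j^{-2})/4$. The metric is defined by Liouville's equation [17], the dilaton by (2.3), and, for equal orders, $\Phi_n$ by (2.4). We use the standard smooth dependence of the metric on $a_j$ and $n_j$. Appendix B shows that, at fixed boundary map,

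$$
\frac{\phi_r}{\pi}\int_0^{2\pi}\delta U\,v\,d\theta=\sum_j\Big[\phi(a_j)\,\delta\alpha_j+\alpha_j\big(\partial_w\phi(a_j)\,\delta a_j+{\rm c.c.}\big)\Big].\tag{6.1}
$$

Here $\partial_w\phi(a_j)$ denotes the coefficient of $w-a_j$ in the expansion of $\phi$ about the QES.

### 6.1 Varying the cone angles

Since $\delta\varepsilon_j=\delta\alpha_j/2n_j$ and $v$ is arbitrary, (6.1) and (3.3) give $Q_j=\partial U/\partial\varepsilon_j$. Equation (2.4) then provides a second exact expression for the backreaction:

$$
\Phi_n=\frac{\phi_r}{2\pi n}\int_0^{2\pi}\Big(\frac U\varepsilon-\partial_\varepsilon U\Big)v\,d\theta .\tag{6.2}
$$

The double poles of (2.1) cancel in this combination. So $\Phi_n$ measures the nonlinearity of the accessory parameters $c_j^\pm$ in $\varepsilon$.

The same variation gives the generalised modular entropy. With $I_n=I^{(n)}_{\rm JT}-\log Z_n^{\rm CFT}$,

$$
\widetilde S_n^{\rm gen}\equiv n^2\partial_n\frac{I_n}{n}=NS_0+\sum_j\frac{\phi(a_j)}{4G_N}+\widetilde S_n^{\rm CFT}.\tag{6.3}
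$$

The term $\Phi_n$ does not appear, as required by the general argument of [5, 18].

### 6.2 Varying the positions

From (6.1) and (2.4),

$$
\partial_w\phi(a_j)=\frac{n+1}2\,\partial_{a_j}\Big(\sum_k\phi(a_k)+\Phi_n\Big).\tag{6.4}
$$

This extends to all $N$ the identity found in [4] for one QES. Einstein's equations and the CFT Ward identity imply the QES condition [2, 15]

$$
\frac{\partial_w\phi(a_j)}{4G_N}+\partial_{a_j}S_n^{\rm CFT}=0 .
$$

By (6.4), this is exactly $\partial_{a_j}S_n^{\rm gen}=0$ at fixed boundary map, where

$$
S_n^{\rm gen}=NS_0+\frac{n+1}{8G_N}\Big(\sum_j\phi(a_j)+\Phi_n\Big)+S_n^{\rm CFT}.\tag{6.5}
$$

Comparing with (6.3), any solution of the QES condition satisfies

$$
\partial_{a_j}\widetilde S_n^{\rm gen}=-\partial_{a_j}\Big(\frac{\Phi_n}{4G_N}+\Psi_n\Big),\qquad \Psi_n=\frac2{n+1}S_n^{\rm CFT}-\widetilde S_n^{\rm CFT}.\tag{6.6}
$$

For $c$ free Dirac fermions, the logarithm of the flat-space twist correlator is proportional to $n\varepsilon$ [19], and so it drops out of $\Psi_n$. However, the Weyl anomaly of the cone metric shifts the stress tensor by $-\frac{nc}6\mathcal T$. This adds $-\frac{nc}6c_j^+$ to $\partial_{a_j}\log Z_n^{\rm CFT}$, giving

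$$
\partial_{a_j}\Psi_n=\frac c{12n}\Big(\frac{c_j^+}\varepsilon-\partial_\varepsilon c_j^+\Big).\tag{6.7}
$$

For $N=1$ both terms on the right of (6.6) vanish, and we recover the result of [4].

## 7 Two QES

### 7.1 General replica number

On the boundary, $P_j/w=(w-a_j)^{-1}-(w-1/\bar a_j)^{-1}$. Hence $\mathcal T-\varepsilon(P_1^2+P_2^2)/w^2$ is a quadratic differential with at most four simple poles, and must be a multiple of $P_1P_2/w^2$:

$$
U=\varepsilon(P_1^2+P_2^2)+\lambda(x,\varepsilon)\,P_1P_2,\qquad x=x_{12}.\tag{7.1}
$$

Möbius covariance ensures that $\lambda$ depends on the positions only through $x$. For unequal cone angles the same argument gives a coefficient symmetric in $\varepsilon_1$ and $\varepsilon_2$. Section 6.1 then yields, for every boundary map,

$$
\phi(a_j)=\phi_{jj}+\mu\,\phi_{12},\qquad\Phi_n=\Lambda\,\phi_{12},\qquad\mu=\tfrac12\partial_\varepsilon\lambda,\qquad\Lambda=\frac\lambda\varepsilon-\partial_\varepsilon\lambda .\tag{7.2}
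$$

The accessory parameters are generated by the classical vacuum block [14, 20]. In the normalisation of [4], $c_1^+$ exceeds its one-QES value by $-\partial_{a_1}\tilde f(x)$, where $\tilde f=-\frac13\varepsilon^2(x^2+x^3)+O(\varepsilon^2x^4)$. The residue of $P_1P_2/w^2$ at $a_1$ is $\partial_{a_1}\log(1-x)$. Therefore $\lambda=(1-x)\tilde f'(x)$, and

$$
\Lambda=\frac\varepsilon3(2x+x^2)+O(\varepsilon x^3),\qquad\mu=-\frac\varepsilon3(2x+x^2)+O(\varepsilon x^3).\tag{7.3}
$$

Since $x\sim4e^{-D_{12}}$, the exponential rate in (5.1) cannot be improved.

For the trivial map $w=e^{2\pi i\tau/\beta}$, the integrals (2.5) are elementary:

$$
\phi_{jj}=\frac{2\pi\phi_r}{n\beta}\frac{1+|a_j|^2}{1-|a_j|^2},\qquad\phi_{12}=\frac x2(\phi_{11}+\phi_{22}).\tag{7.4}
$$

In this case $\Phi_n=\frac13\varepsilon x^2(\phi_{11}+\phi_{22})$ at leading order in $x$.

### 7.2 The double trumpet

For $n=2$ the wormhole has metric $dr^2+\cosh^2r\,ds^2$ with $s\sim s+2d$. The replica symmetry is $(r,s)\to(-r,-s)$, and the QES lie on the neck at $s=0$ and $s=d$.

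Let $K,E$ be the complete elliptic integrals with parameter $x$, and $K',E'$ those with parameter $1-x$. Setting $a_2=0$ reduces the following integrals to standard ones:

$$
\int_0^{2\pi}\sqrt{P_1P_2}\,d\theta=4\sqrt x\,K',\qquad\int_0^{2\pi}P_1^{3/2}P_2^{-1/2}d\theta=\frac{4(2E'-xK')}{\sqrt x}.\tag{7.5}
$$

The boundary value $\mathsf s$ of $s$ is the flat coordinate on the torus branched over the points $a_j$ and $1/\bar a_j$. Its periods are $2d$ and $2\pi i$. Hence

$$
d=\frac{\pi K'}K,\qquad\frac{d\mathsf s}{d\theta}=\frac{\pi\sqrt{P_1P_2}}{2\sqrt x\,K}.\tag{7.6}
$$

Equation (3.2) now gives the dilaton everywhere on the double trumpet:

$$
\phi(r,s)=\frac{\phi_r}{2\pi}\int_0^\beta d\tau\,\dot{\mathsf s}^2\sum_{k\in\mathbb Z}\sum_\pm\big[\cosh r\cosh(\mathsf s+2kd\mp s)\mp\sinh r\big]^{-2}.\tag{7.7}
$$

At the first QES this says that $Q_1=4(d\mathsf s/d\theta)^2\sum_k{\rm sech}^2(\mathsf s+2kd)$, and so $\int Q_1\,(d\mathsf s/d\theta)^{-1}d\theta=8$. We substitute $Q_1=P_1^2+\mu P_1P_2$, and use (7.5) with Legendre's relation $EK'+E'K-KK'=\pi/2$. The result is

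$$
\mu=1-\frac{2(K-E)}{xK}.\tag{7.8}
$$

The closed geodesics are the $k$-fold windings of the neck, with $k\ge1$ and length $2kd$. The replica symmetry identifies the two orientations. From (7.7), $\oint\phi\,dl=\frac{2\phi_r}\pi\int\dot{\mathsf s}^2d\tau$. The geodesic sum (1.2) therefore gives

$$
\Lambda=\frac{2\pi^2}{xK^2}\sum_{k\ge1}\frac1{\sinh^2kd}=\frac4{3x}\Big(\frac{\pi^2}{4K^2}+2-x-\frac{3E}K\Big).\tag{7.9}
$$

In the last step we used $6\sum_k\sinh^{-2}kd=1-E_2$, where the Eisenstein series at nome $e^{-2d}$ takes the classical value $E_2=\frac{4K^2}{\pi^2}\big(\frac{3E}K-2+x\big)$.

These results provide an independent check of the trace formula. Adding the elliptic and hyperbolic contributions, with $\varepsilon=3/16$, we find

$$
\lambda=\varepsilon(\Lambda+2\mu)=\frac1{4x}\Big(\frac{\pi^2}{4K^2}-1+\frac x2\Big).
$$

This equals $(1-x)\tilde f'$ for the known $n=2$ block [20], which is $\tilde f=\frac14\log(16e^{-d}/x)+\frac18\log(1-x)$. Also, (7.8) and (7.9) expand as $\Lambda=\frac x8+\frac{x^2}{16}+\dots$ and $\mu=-\frac x8-\frac{x^2}{16}+\dots$, in agreement with (7.3).

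The geodesic term need not be small. For the trivial boundary map,

$$
\phi(a_1)+\phi(a_2)=\Big(\frac{2E}K-1+x\Big)(\phi_{11}+\phi_{22}),\qquad \Phi_2=\frac{x\Lambda}{2}(\phi_{11}+\phi_{22}).\tag{7.10}
$$

As the QES approach each other, $x\to1$. The area terms then vanish, while $\Phi_2\to\frac23(\phi_{11}+\phi_{22})$ carries all of $I^{(2)}_{\rm JT}-I_0$.[^1]

[^1]: The sum of the two expressions in (7.10) is $(1-2\mathcal K(x))(\phi_{11}+\phi_{22})$ in the notation of [4]. The arXiv version of that paper has $1-\mathcal K(x)$. The factor of two found here agrees with the expansion of the accessory parameters given there.

### 7.3 The modular entropy is not extremal

For free fermions, (6.6), (6.7) and (7.2) show that at any two-QES saddle

$$
\partial_{a_j}\widetilde S_n^{\rm gen}=-\frac{\partial_{a_j}(\Lambda\,\phi_{12})}{4G_N}-\frac{c\,\Lambda}{12n}\,\partial_{a_j}\log(1-x).\tag{7.11}
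$$

For integer $n\ge2$ we have proved that $\Lambda>0$, so the second term never vanishes. The modular entropy can be stationary only if the two terms cancel.

An example shows that they need not. It is perturbative in $n-1$, and we make the usual assumption that the $n=1$ saddle continues smoothly to nearby $n$. Since $\Lambda=O(n-1)$, the leading value of (7.11) requires only the $n=1$ solution.

Take the trivial boundary map, bath endpoints at $w=\pm b$ with $b>1$, and real QES at $a_1=-a_2=a$. With $\kappa=c\beta G_N/6\pi\phi_r$, the generalised entropy at $n=1$ is

$$
S^{\rm gen}_1=\frac c{6\kappa}\frac{1+a^2}{1-a^2}+\frac c3\log\frac{a(b-a)^2}{(1-a^2)(b+a)^2}+{\rm const}.
$$

By symmetry it suffices to extremise over $a$, which gives

$$
\frac{2a}{\kappa(1-a^2)^2}=\frac{4b}{b^2-a^2}-\frac{1+a^2}{a(1-a^2)}.\tag{7.12}
$$

Choose $a=1-\delta$ and $b=1+\zeta\delta$, with $0<\zeta<1$ and $\delta$ small, and let (7.12) fix $\kappa$. Then $\sqrt x=(1-a^2)/(1+a^2)$, and

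$$
\frac1{2\kappa\sqrt x}=\frac{1-\zeta}{1+\zeta}+O(\delta).
$$

From (7.4), $\phi_{12}/4G_N=c\sqrt x/12n\kappa$. We now differentiate along $a_1=-a_2$ at fixed $b$ and $\kappa$, and use (7.3):

$$
\partial_x\widetilde S_n^{\rm gen}=-\frac{c\,(n-1)\,x}{18}\Big[\frac{1-2\zeta}{1+\zeta}+O(\delta)\Big]+O\big((n-1)^2\big).\tag{7.13}
$$

This is nonzero for $\zeta\ne\frac12$ and small $\delta$. Extremising the modular entropy at fixed boundary map is therefore not an exact finite-$n$ rule, and the restriction to the factorisation limit in [4] is necessary. Its value on a saddle is still given by (6.3), provided the QES are located using (6.5).

## 8 Discussion

The off-shell JT action of a replica wormhole is a linear functional of the dilaton, supported on the QES and on the closed geodesics. The area terms and the inter-QES backreaction have the same origin, as the elliptic and hyperbolic parts of one group sum. This determines the remainder in (1.1) exactly and gives rigorous error bounds for the factorised approximation.

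Several problems remain open.

- We have not solved the boundary equation of motion with several QES at finite $n$. The functional (6.5), with $\Phi_n$ now known, is the input for that problem.
- The bounds (5.1) use positivity, so they apply to real Euclidean configurations. For the trivial boundary map, (7.2) and (7.4) continue directly to independent $a_j$ and $\bar a_j$. Late-time factorisation on a Lorentzian saddle would also require control of the boundary map, which we have not established.
- Equation (6.2) holds for real $n$, but our derivation of the geodesic sum needs integer $n$. We have not proved that $\Phi_n$ is positive for all real $n>1$.

## Appendix A: Image sums

A short arc in $\Omega$ has disjoint images under $\Gamma$, so $\sum_\gamma\int_{\rm arc}|\gamma'|\,|d\xi|\le2\pi$. With $z_\gamma=\gamma^{-1}(0)$,

$$
|\gamma'(W)|=\frac{1-|z_\gamma|^2}{|1-\bar z_\gamma W|^2}\ge\frac{1-|z_\gamma|^2}4 .
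$$

Hence $\sum_\gamma(1-|z_\gamma|^2)$ converges. The $z_\gamma$ accumulate only on the limit set, so the denominators are bounded below on any compact set $C\subset\mathbb D\cup\Omega$. It follows that

$$
\sum_\gamma\sup_C|\gamma'|<\infty .\tag{A.1}
$$

The Dirichlet Green's function of the unit disc is

$$
g(W_1,W_2)=\tfrac12\log\Big(1+\frac{(1-|W_1|^2)(1-|W_2|^2)}{|W_1-W_2|^2}\Big).
$$

Let $W_1$ and $W_2$ lie in $C$. For all but finitely many $\gamma$, the distance $|W_1-\gamma W_2|$ is bounded below uniformly. Also $1-|\gamma W_2|^2=|\gamma'(W_2)|(1-|W_2|^2)$. For these $\gamma$, therefore,

$$
g(W_1,\gamma W_2)\le{\rm const}\cdot(1-|W_1|^2)(1-|W_2|^2)\sup_C|\gamma'| .\tag{A.2}
$$

The sum over $\gamma$ converges by (A.1) and descends to the base. As a function of $w_1$, it vanishes on $|w_1|=1$ and is harmonic apart from a singularity $-\log|w_1-w_2|$. Uniqueness of the Green's function gives Myrberg's formula [10],

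$$
g(w_1,w_2)=\sum_{\gamma\in\Gamma}g(W_1,\gamma W_2).\tag{A.3}
$$

To obtain (4.1), put $w_2=a_j$ and $W_2=0$, divide by $1-|w_1|$, and take $w_1$ to the boundary. To obtain (4.2), divide by $(1-|w_1|)(1-|w_2|)$ and take both points to the boundary. In each case (A.2) justifies taking the limit term by term. The same estimate gives the uniform convergence used in (4.3).

## Appendix B: Variation of the action

Vary the $a_j$ and $\alpha_j$ at fixed $w$. Linearising Liouville's equation gives $(\Delta-2)\delta\rho=0$ away from the cones, which is the equation obeyed by $\phi$. The flux

$$
\mathcal F=\oint\big(\phi\,\partial_\perp\delta\rho-\delta\rho\,\partial_\perp\phi\big)\,dl ,
$$

with $\partial_\perp$ the outward normal derivative, is therefore the same through the outer boundary as through small circles around all the cones.

At the outer boundary, $\phi\sim\phi_rv/\sigma$, and $\delta\rho\sim\frac23\delta U\sigma^2$ by (5.4). This gives

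$$
\mathcal F_\infty=-2\phi_r\int_0^{2\pi}\delta U\,v\,d\theta .\tag{B.1}
$$

Near a cone at $w=a$, set $\nu=1-\alpha$. Choose the local coordinate $Z=W^{1/\nu}=(w-a)k(w)$, where $k$ is holomorphic and nonzero. The metric is rotationally symmetric in $Z$, and

$$
\rho=-\alpha\log|w-a|-\log\big(1-|Z|^{2\nu}\big)+\text{harmonic}.
$$

Varying this expression, we find

$$
\delta\rho=\Big(\alpha-\frac{2\nu|Z|^{2\nu}}{1-|Z|^{2\nu}}\Big)\,{\rm Re}\,\frac{k(a)\,\delta a}Z-\delta\alpha\,\log|Z|+O(1).\tag{B.2}
$$

Expand $\phi$ and $\delta\rho$ in angular modes $e^{im\arg Z}$. For each $m$ the radial equation has a regular solution behaving as $|Z|^{|m|}$. It also has a singular solution behaving as $|Z|^{-|m|}$, or as $\log|Z|$ when $m=0$.

The flux is a sum of radial Wronskians, and the Wronskian of two regular solutions vanishes. The dilaton contains only regular modes. By (B.2), $\delta\rho$ has singular modes only for $m=0,\pm1$. The corresponding modes of $\phi$ begin with $\phi(a)$ and $2\,{\rm Re}\,[\partial_w\phi(a)\,Z/k(a)]$. Evaluating these three Wronskians as $Z\to0$ gives

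$$
\mathcal F_a=-2\pi\Big[\phi(a)\,\delta\alpha+\alpha\big(\partial_w\phi(a)\,\delta a+{\rm c.c.}\big)\Big].\tag{B.3}
$$

Equating (B.1) to the sum of (B.3) over the cones proves (6.1).
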